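\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spin{Spin}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bM{\mathbf M}
\newcommand\bP{\mathbf P}
\newcommand\bU{\mathbf U}
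\newcommand\bX{\mathbf X}
\newcommand\bbP{\mathbb P}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fs{\mathfrak s}
\newcommand\sR{\mathsf R}
\newcommand\lm{\lambda}
\newcommand\ph{\varphi}

\begin{document}

\title[Whitehead groups and automorphisms of Lie tori]
{Whitehead groups of multiloop algebras and automorphisms of Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Peterson and Kac, every automorphism of an affine Kac-Moody
algebra is a product of exponentials of real root vectors and an automorphism
that preserves the Cartan subalgebra. We settle the corresponding problem for all
multiloop Lie tori. In nullity at least two, the theorem holds if and only if the
finite root system has rank at least two, and in that case the exponentials
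generate the whole simply connected multiloop group modulo its centre. The main
tool is a formula for the group of $\sR$-equivalence classes of an arbitrary
reductive multiloop group, isotropic or not. This group is a finite centralizer
modulo the coroots attached to isotropic roots.
\end{abstract}

\maketitle

An \emph{extended affine Lie algebra} is built from a centreless Lie torus $\cL$ by
adding a centre and derivations. The realization theorem of Allison, Berman,
Faulkner and Pianzola \cite{ABFP} shows that if $\cL$ is \emph{fgc} (finitely
generated as a module over its centroid), then it is the multiloop algebra of $n$
commuting finite order automorphisms of a finite dimensional simple Lie algebra.
Here $n$ is the nullity of $\cL$, and only one family of Lie tori fails to be fgc.
It follows that an fgc centreless Lie torus is the Lie algebra of a simply
connected group scheme $\bG$ over a Laurent polynomial ring
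$R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Two groups therefore act on $\cL$. The realization supplies $\bG(R)$, and the root
grading supplies the group $E(\cL)$ generated by the exponentials of real root
vectors. In nullity one, the work of Peterson and Kac \cite{PK} shows that $E(\cL)$
and the stabilizer of the Cartan subalgebra account for all automorphisms. In
higher nullity, Chernousov, Gille and Pianzola \cite{CGP} proved that Cartan
subalgebras are conjugate under $\bG(R)$. This leaves the problem of comparing the
two groups.

Stavrova \cite{St} took an important step. If the root system of $\cL$ has rank at
least $2$, she identified the quotient of $\bG(R)$ by its elementary subgroup with
the \emph{Whitehead group} of $\bG$ over the field $F=k((t_1))\cdots((t_n))$. This
is the group that appears in the Kneser-Tits problem, and it equals Manin's group
$\bG(F)/\sR$ of $\sR$-equivalence classes \cite{G2}. For untwisted groups it is
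controlled by Gille's specialization theorem \cite{G1}. For twisted groups it has
been studied one type at a time, beginning with Platonov's examples in type A (see
\cite{G2,HW1,HW2,MY}).

Our first main result, which we call the \emph{coroot theorem} (Theorem
\ref{thm:coroot}), computes $\bG(F)/\sR$ for every reductive multiloop group.
Suppose that $\bG$ is obtained from a $k$-group $G$ and a finite abelian group $A$
acting on $G$. Let $S$ be a maximal torus of the fixed point group $G^A$, and put
$H=Z_G(S)/S$. Then $H^A$ is finite, and
\[
\bG(F)/\sR\ \simeq\ H^A\big/\big\langle\, H^A\cap (H^{\ker\chi})^0 :
\chi \text{ a character of } A\,\big\rangle .
\]
The subgroups in the denominator are the analogues of the coroot groups that Han and
Vogan \cite{HV} and Yu \cite{Y} attach to finite abelian subgroups of compact
groups. So the right hand side is a kind of fundamental group. The proof uses no
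classification. It rests on a description of $\sR$-equivalence on the twisted form
of an arbitrary projective $A$-variety (Theorem \ref{thm:variety}).

Our second main result, the \emph{automorphism theorem} (Theorem \ref{thm:aut}),
settles the comparison. In nullity $n\ge2$, the group $E(\cL)$ is the full image of
$\bG(R)$ if and only if the root system of $\cL$ has rank at least $2$. The same
condition is necessary and sufficient for the analogue of the Peterson-Kac theorem.
In rank at least $2$ the Whitehead group can be nontrivial, but we show that it
always comes from the centre, so that it acts trivially on $\cL$. This step does
treat the types separately, and it uses known cases of the Kneser-Tits problem.

In rank one we show that $E(\cL)$ always has infinite index. For the untwisted group
$\SL_2$, nonelementary matrices were found by Bachmuth and Mochizuki \cite{BM} when
$n\ge3$. The case $n=2$ was treated recently by Ionin and Semidetnov \cite{IS},
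following Abramenko \cite{Ab} (see also \cite{NE}). We take from these papers the
shape of the matrices and the idea of using a valuation of the base field. In place
of their amalgams we use a graph of opposite parabolic subgroups, which handles all
fgc Lie tori of types A$_1$ and BC$_1$ at once. We do not find generators for the
automorphism group in rank one, and we do not consider Lie tori that are not fgc.

The paper is organized as follows. Section \ref{sec:varieties} treats
$\sR$-equivalence on twisted projective varieties. Section \ref{sec:coroot}
contains the coroot theorem and two examples. In section \ref{sec:isotropic} we
study isotropic simply connected groups, and in section \ref{sec:aut} we prove the
automorphism theorem.

\medskip\noindent
\textbf{Assumptions and notation:}
\emph{We assume that $k$ is an algebraically closed field of characteristic $0$.}
Reductive groups are connected. For an algebraic group $G$, we write $G^0$ for its
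identity component and $X_*(G)$ for its set of cocharacters. If a group $B$ acts on
$X$, then $X^B$ is the set of fixed points.

We fix positive integers $m_1,\dots,m_n$. Let
$\bbT=\Spec k[z_1^{\pm1},\dots,z_n^{\pm1}]$, and let
\[A=\mu_{m_1}\times\dots\times\mu_{m_n}\]
act on $\bbT$ by translation. Other actions of $A$ need not be faithful. We put
$t_i=z_i^{m_i}$ and
\[
R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad K=k(t_1,\dots,t_n),\qquad
F=k((t_1))\cdots((t_n)).
\]
Thus $\bbT\to\Spec R$ is a Galois covering with group $A$.

\section{Multiloop varieties}
\label{sec:varieties}

\subsection{Definitions and basic properties}

\begin{definition}
Let $X$ be a quasi-projective $k$-variety with an action of $A$. Its \emph{twisted
form} is the $R$-scheme $\bX=(\bbT\times X)/A$. We always denote twisted forms by
boldface letters. By Galois descent, $\bX(R)$ is the set of equivariant morphisms
$\bbT\to X$, and $\bX(K)$ is the set of equivariant rational maps
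$\bbT\dashrightarrow X$. In particular, the constant maps give an inclusion
$X^A\subseteq\bX(R)$. If $X$ is a Lie algebra on which $A$ acts by automorphisms,
then $\bX(R)$ is a multiloop algebra in the sense of \cite{ABFP}.
\end{definition}

Recall that two $K$-points of a $K$-variety are \emph{directly $\sR$-equivalent} if
they are the values at two $K$-points of a rational map from $\bbP^1_K$ to the
variety. This relation generates \emph{$\sR$-equivalence}. In an algebraic group,
the points equivalent to $1$ are called \emph{$\sR$-trivial}, and they form a normal
subgroup. Since curves in a group can be multiplied, every $\sR$-trivial point is
directly equivalent to $1$.

\begin{lemma}
\label{lem:scale}
Suppose that $X$ is projective and $f\in\bX(K)$. Then there is a morphism
$h:\bbP^1_K\to\bX_K$ with $h(1)=f$ and $h(0)\in X^A$. The same holds over any
algebraically closed field in which $m_1,\dots,m_n$ are invertible.
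\end{lemma}

\begin{proof}
Embed $X$ in a projective space and write $f(z)=[\sum_\lm v_\lm z^\lm]$, a finite
sum with nonzero vectors $v_\lm$. Choose $w\in\bbZ^n$ so that the integers
$w\cdot\lm$ are distinct for the exponents $\lm$ that occur. The map
\[(z,u)\mapsto f(u^{w_1}z_1,\dots,u^{w_n}z_n)\]
is equivariant in $z$. So it defines a $K(u)$-point of $\bX$, and hence a morphism
$h$ with $h(1)=f$. We have $h(0)=[v_\lm]$, where $w\cdot\lm$ is minimal. This is a
constant equivariant map, that is, a fixed point.
\end{proof}

\subsection{Linked fixed points}

\begin{definition}
For a character $\chi$ of $A$, let $\bbP^1_\chi$ be the projective line with the
action $a\cdot v=\chi(a)v$. A \emph{link} from $x$ to $y$ in an $A$-variety $X$ is an
equivariant morphism $\ph:\bbP^1_\chi\to X$, for some $\chi$, with $\ph(0)=x$ and
$\ph(\infty)=y$. Let $\approx$ be the equivalence relation on $X^A$ generated by
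links. We say that $X$ is \emph{linked} if $X^A$ is nonempty and forms a single
class.
\end{definition}

Equivariant morphisms preserve $\approx$. A product of lines $\bbP^1_\chi$ is linked,
as one sees by changing one coordinate at a time. Links play the role of the edges
in the graph that \cite{GKM} attaches to a torus action. The next lemma refines the
well known fact that fixed points of abelian groups survive blowing up \cite{RY1}.

\begin{lemma}
\label{lem:blowup}
Let $Y$ be a smooth projective $A$-variety, and let $Y'\to Y$ be the blow-up of a
smooth $A$-stable subvariety $Z$. If $Y$ is linked, then so is $Y'$.
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $Z$. The fibre over $y\in Y^A$ is either a point or
the projective space $\bbP(N_y)$. In the second case the fixed points are the lines
spanned by eigenvectors of $A$, and these exist. If $e,e'$ are independent
eigenvectors with characters $\psi,\psi'$, then $v\mapsto[e+ve']$ is a link with
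$\chi=\psi'\psi^{-1}$. So every fibre over a fixed point is linked.

It remains to lift a link $\ph:\bbP^1_\chi\to Y$ to $Y'$. As $Y'$ is projective, an
equivariant rational lift suffices. If the image of $\ph$ is not contained in $Z$,
there is a unique lift, and it is equivariant. Otherwise the sections of $\ph^*N$
over the affine line form a nonzero $A$-module. An eigenvector in this module
defines an equivariant rational map to $\bbP(N)\subseteq Y'$ that lifts $\ph$.
\end{proof}

\subsection{$\sR$-equivalence on twisted projective varieties}

\begin{theorem}
\label{thm:variety}
Let $X$ be a projective $A$-variety, possibly singular. Then the inclusion
$X^A\subseteq\bX(K)$ induces a bijection
\[X^A/{\approx}\ \longrightarrow\ \bX(K)/\sR.\]
\end{theorem}

\begin{proof}
Let $\ph:\bbP^1_\chi\to X$ be a link, and choose a monomial $z^\lm$ whose restriction
to $A$ is $\chi$. Then $u\mapsto\ph(uz^\lm)$ is a curve over $K$ joining $\ph(0)$ to
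$\ph(\infty)$. So the map is well defined, and it is surjective by Lemma
\ref{lem:scale}. We construct a left inverse.

By a \emph{tower} we mean a finite sequence of blow-ups with smooth $A$-stable
centres. An equivariant rational map from a smooth projective $A$-variety to a
projective $A$-variety becomes a morphism on some tower \cite{RY2}. Let
$Y=(\bbP^1)^n$ be the standard compactification of $\bbT$. By Lemma
\ref{lem:blowup}, every tower over $Y$ is linked. So is every tower over
$Y\times\bbP^1$, where $A$ acts trivially on the last factor.

Given $f\in\bX(K)$, choose a tower $Y_1$ over $Y$ on which $f$ is a morphism. The
image of $Y_1^A$ lies in a single class $c(f)\in X^A/{\approx}$. If $Y_2$ is another
choice, take a tower $Y_3$ over $Y_1$ on which $Y_1\dashrightarrow Y_2$ is a morphism.
A fixed point of $Y_3$ gives fixed points of $Y_1$ and $Y_2$ with the same image in
$X$. Hence $c(f)$ does not depend on the choice. If $f\in X^A$, then $c(f)$ is the
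class of $f$.

Finally let $h:\bbP^1_K\to\bX_K$ be a morphism. View it as an equivariant rational
map $Y\times\bbP^1\dashrightarrow X$, and resolve it to a morphism $h':Y'\to X$ on a
tower $Y'$. Let $u\in\{0,1\}$. The inverse of $Y'\to Y\times\bbP^1$ is defined at the
generic point of the divisor $Y\times\{u\}$. It therefore restricts to an
equivariant rational map $s:Y\dashrightarrow Y'$ with $h'\circ s=h(u)$. Resolving $s$
on a tower over $Y$, we see that $c(h(u))$ is the class containing $h'(Y'^A)$. Thus
$c(h(0))=c(h(1))$, and $c$ is constant on $\sR$-equivalence classes.
\end{proof}

\section{The coroot theorem}
\label{sec:coroot}

\emph{In this section $G$ is a reductive $k$-group on which $A$ acts by
automorphisms.} Its twisted form $\bG$ is a reductive group scheme over $R$, which we
call a \emph{multiloop group}.

\subsection{Coroot groups}

The group $(G^A)^0$ is reductive. We fix a maximal torus $S$ of it and put
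\[M=Z_G(S)\quad\text{and}\quad H=M/S.\]
Then $\Lie(M)^A=\Lie(S)$. Hence $\Lie(H)^A=0$, and $H^A$ is finite.

\begin{definition}
For a character $\chi$ of $A$, let
\[T_\chi=(H^{\ker\chi})^0\quad\text{and}\quad C_\chi=T_\chi\cap H^A .\]
We call $C_\chi$ the \emph{coroot group} of $\chi$. It is normal in $H^A$. We set
\[W(G,A)=H^A\big/\langle C_\chi:\chi\text{ a character of }A\rangle.\]
\end{definition}

The group $T_\chi$ is a torus. Indeed, it is reductive, and the cyclic group
$A/\ker\chi$ has no nonzero fixed vector in its Lie algebra. On the other hand, a
finite order automorphism of a nonzero semisimple Lie algebra always has a nonzero
fixed vector \cite{BoM}.

\begin{remark}
The Lie algebra of $T_\chi$ is the sum of the eigenspaces of $\Lie(H)$ for the powers
of $\chi$. When $\Lie(\bG)$ is a Lie torus, the eigenspaces of $\Lie(H)$ give its
isotropic root spaces for the nontrivial characters. So $C_\chi$ is attached to a
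string of isotropic roots. Compare \cite{HV,Y}.
\end{remark}

\begin{lemma}
\label{lem:coroot}
Every element of $C_\chi$ is $\sR$-trivial in $\bH(K)$.
\end{lemma}

\begin{proof}
Let $T=T_\chi$, let $c$ generate $A/\ker\chi$, and let $m$ be its order. Then
$\zeta=\chi(c)$ is a primitive $m$th root of unity. Since $c$ fixes no nonzero
cocharacter, $1-c$ is injective on $X_*(T)$ and $\sum_{j=0}^{m-1}c^j=0$.

Let $x\in C_\chi$. Then $x^m=\prod_j c^j(x)=1$, so $x=\nu(\zeta)$ for some
$\nu\in X_*(T)$. As $x$ is fixed by $c$, we can write $(1-c)\nu=m\,c\lm$ with
$\lm\in X_*(T)$. A telescoping sum gives
$(1-c)\sum_{j=0}^{m-1}jc^{-j}\lm=m\,c\lm$, and hence $\nu=\sum_j jc^{-j}\lm$. Define
a rational map $\bbP^1_\chi\dashrightarrow T$ by
\[\ph(v)=\prod_{j=0}^{m-1}(c^{-j}\lm)(1+\zeta^jv).\]
Then $\ph(\zeta v)=c(\ph(v))$ and $\ph(0)=1$. Since $\sum_jc^{-j}\lm=0$, we may divide
every argument by $v$. So $\ph$ is defined at $\infty$, with value $\nu(\zeta)=x$. If
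$z^\mu$ restricts to $\chi$ on $A$, the curve $u\mapsto\ph(uz^\mu)$ joins $1$ to $x$
over $K$.
\end{proof}

\subsection{A compactification}

We will use the following observation three times:
\begin{equation}
\label{eq:char}
\begin{gathered}
\text{If $Q\subseteq H$ is a closed $A$-stable subgroup, then every}\\
\text{$A$-invariant character of $Q$ is trivial on $Q^0$.}
\end{gathered}
\end{equation}
Indeed, the differential of such a character is an invariant linear form on
$\Lie(Q)$, and $\Lie(Q)^A=0$. In particular, \emph{$H$ has no proper $A$-stable
parabolic subgroup}, as one sees from the determinant of the action of such a
subgroup on the Lie algebra of its unipotent radical.

\begin{lemma}
\label{lem:compact}
There is a projective $A$-variety $X$ that contains $H$ as an $A$-stable open subset
and satisfies $X^A=H^A$.
\end{lemma}

\begin{proof}
Let $V$ be a faithful representation of $H\rtimes A$. By \eqref{eq:char},
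$H\subseteq\SL(V)$, so $H$ is closed in $\End(V)$. Let $X$ be its closure in
$\bbP(\End(V)\oplus k)$, where $A$ acts on $\End(V)$ by conjugation.

A point $x=[x_0:0]$ of $X\setminus H$ is the limit of some
$h\in H(k((\varepsilon)))$. By the Cartan decomposition,
$h=h_1\lm(\varepsilon)h_2$ with $h_1,h_2\in H(k[[\varepsilon]])$ and $\lm\in X_*(H)$.
Since $x\notin H$, the lowest weight $d$ of $\lm$ on $V$ is negative. Let $p$ be the
projection onto the corresponding weight space $V_d$. Then $x_0$ is proportional to
$h_1(0)\,p\,h_2(0)$, so its image is $V'=h_1(0)V_d$.

Suppose that $x$ is fixed by $A$. Then $V'$ is $A$-stable. Hence its stabilizer $Q$
in $H$ is $A$-stable, and $g\mapsto\det(g|_{V'})$ is an invariant character of $Q$.
This character has degree $d\dim V'\ne0$ on the cocharacter $h_1(0)\lm h_1(0)^{-1}$
of $Q$, which contradicts \eqref{eq:char}.
\end{proof}

\subsection{The coroot theorem}

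We can now prove our first main result.

\begin{theorem}[Coroot theorem]
\label{thm:coroot}
Let $G$ be a reductive $k$-group with an action of $A$. Then the natural maps
\[
W(G,A)\to\bH(K)/\sR\leftarrow\bM(K)/\sR\to\bG(K)/\sR\to\bG(F)/\sR
\]
are isomorphisms of groups.
\end{theorem}

\begin{proof}
The first map is defined by Lemma \ref{lem:coroot}. Let $X$ be as in Lemma
\ref{lem:compact}. If $f\in\bH(K)$, then both ends of the curve in Lemma
\ref{lem:scale} lie in the open subset $\bH$ of $\bX$. So the first map is
surjective.

Suppose that $x\in H^A$ is $\sR$-trivial in $\bH(K)$. By Theorem \ref{thm:variety},
$1$ and $x$ are joined by a chain of links in $X$. Let $\ph:\bbP^1_\chi\to X$ be one
of them. Its ends lie in $X^A=H^A$. So $\ph^{-1}(H)$ is a connected open set
containing $0$ and $\infty$, and $\ph$ maps it into $H^{\ker\chi}$. Therefore
\[\ph(0)^{-1}\ph(\infty)\in (H^{\ker\chi})^0\cap H^A=C_\chi .\]
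Thus $x$ is a product of elements of coroot groups, and the first map is injective.

The next two isomorphisms are standard. The twisted form of $S$ is a split torus,
so its $K$-points are $\sR$-trivial. By Hilbert's Theorem 90, points of $\bH$ lift to
$\bM$, both over $K$ and over the semilocal ring of $\bbP^1_K$ at $0$ and $1$. This
gives the second isomorphism.

Choose $\lm\in X_*(S)$ with centralizer $M$, and let $U^\pm$ be the unipotent radicals
of the two parabolic subgroups that it defines. The group $\bG(K)$ is generated by
$\bM(K)$ and the $\sR$-trivial groups $\bU^\pm(K)$ \cite{BT}, so the third map is
surjective. A curve in $\bG$ that joins two points of $\bM(K)$ meets the open cell
$\bU^-\times\bM\times\bU^+$, and its projection to $\bM$ joins the same two points. So
the third map is injective.

Finally, $G$ has an $A$-stable maximal torus \cite{BoM}, so $\bG$ has a maximal torus
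over $R$. For such reductive group schemes, $\bG(K)/\sR\to\bG(F)/\sR$ is an
isomorphism by \cite[Thm.~1.4]{St}.
\end{proof}

\subsection{Two examples}

\begin{example}
\label{ex:SK1}
Let $G=\SL(V)$ with $\dim V=N$, and let $A$ act through an irreducible projective
representation whose image in $\PGL(V)$ has exponent $e$. Then $\bG_K=\SL_1(D)$, where
$D$ is the ring of fractions of a quantum torus. By Schur's lemma, $S=1$ and
$G^A=\mu_N$. The centralizer of $\ker\chi$ in $\End(V)$ is generated by one operator.
It has $d$ eigenvalues of equal multiplicity for some divisor $d$ of $e$, and $d=e$
occurs. So $T_\chi=\{(x_1,\dots,x_d):\prod x_i=1\}$ and $C_\chi=\mu_d$. We recover the
known formula $\operatorname{SK}_1(D)\simeq\mu_N/\mu_e$ (see \cite{HW1}).
\end{example}

\begin{example}
\label{ex:code}
Let all $m_i$ equal $2$, and let $\chi_1,\dots,\chi_d$ be distinct characters of $A$,
with $d\ge3$. Let $A$ act on $G=\Spin_d$ by $a(e_i)=\chi_i(a)e_i$, where the $e_i$ are
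the standard generators of the Clifford algebra. Then $\bG_K$ is the spin group of a
diagonal form whose entries are monomials, distinct modulo squares. The sets
$I\subseteq\{1,\dots,d\}$ of even size with $\prod_{i\in I}\chi_i=1$ form a binary code
$\cC$, and $G^A=\{\pm e_I:I\in\cC\}$.

The torus $T_\chi$ is generated by the groups $\Spin_2$ of the pairs $\{i,j\}$ with
$\chi_i\chi_j=\chi$. If there are such pairs, $C_\chi$ consists of the $\pm e_I$ for
which $I$ is a union of an even number of them. Hence
\[\bG(K)/\sR\simeq\cC/\langle\text{words of weight }4\rangle .\]
Every even code without words of weight $2$ occurs. For instance, the extended Golay
code gives a form of dimension $24$, with $n=11$, for which this group is
$(\bbZ/2\bbZ)^{12}$.
\end{example}

\section{Isotropic groups}
\label{sec:isotropic}

\emph{In this section $G$ is simply connected and almost simple, and
$r=\dim S\ge1$.} Let $Z$ be the centre of $G$.

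\subsection{The Whitehead group}

For an $R$-algebra $R'$, let $E(R')$ be the subgroup of $\bG(R')$ generated by
$\bU^+(R')$ and $\bU^-(R')$, with $U^\pm$ as in the proof of Theorem
\ref{thm:coroot}. If $R'$ is a field, then $\bG(R')/E(R')$ is the \emph{Whitehead
group} of $\bG$ over $R'$.

\begin{corollary}
\label{cor:whitehead}
The Whitehead groups of $\bG$ over $K$ and over $F$ are isomorphic to $W(G,A)$. If
$r\ge2$, then also
\[\bG(R)/E(R)\simeq\bG(K)/E(K)\simeq W(G,A).\]
\end{corollary}

\begin{proof}
The Whitehead group of an isotropic simply connected almost simple group over a field
is its group of $\sR$-equivalence classes \cite[Th.~7.2]{G2}. If $r\ge2$, then $\bG$
contains a maximal $R$-torus and a split torus of rank $2$. In that case $E(R)$ is
normal and $\bG(R)/E(R)\to\bG(F)/E(F)$ is an isomorphism \cite[Thm.~1.2]{St}. Now
apply Theorem \ref{thm:coroot}.
\end{proof}

\subsection{Generation by the centre}

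We will use the following known results. Over a field of characteristic $0$, the
Whitehead group of an isotropic simply connected absolutely almost simple group is
trivial in each of these cases.
\begin{itemize}
\item[(K1)] The group has type B or C, or it is the spin group of an algebra of index
at most $2$ with orthogonal involution \cite{Ti,MY,G2}.
\item[(K2)] The group has outer type A, the field is henselian with residue
characteristic $0$, and the associated quadratic extension is ramified. Here the
Whitehead group is a unitary $\operatorname{SK}_1$, whose vanishing goes back to
Yanchevski\u\i\ (see \cite{HW2}).
\item[(K3)] The group has exceptional type, including trialitarian D$_4$, and
relative rank at least $2$. The index $\mathrm E_{8,2}^{66}$ is treated in \cite{PTW},
and $\mathrm E_{8,2}^{78}$ in \cite{ACP,Th}. For the other indices see \cite{PR,G2}.
\end{itemize}

\begin{theorem}
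\label{thm:centre}
If $G$ is classical and not trialitarian, or if $r\ge2$, then
$\bG(K)=Z^A\,E(K)$. If $r\ge2$, then
\[\bG(R)=Z^A\,E(R).\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:whitehead}, it suffices to show that $Z^A$ maps onto $W(G,A)$.
The field $F$ is henselian with residue field $k$, so all its quadratic extensions
are ramified. In view of (K1)--(K3), two cases remain. In both, $A$ acts through a
projective representation on a space $V$. We let $\beta:A\times A\to k^\times$ be the
alternating pairing given by commutators of lifts.

Suppose first that $G=\SL(V)$ and that $A$ acts by inner automorphisms. Write
$V=V_1\oplus\dots\oplus V_s$ with irreducible summands. They all have the same
dimension $N$, namely the square root of the index of the radical of $\beta$. So the
twisted form of $\End(V)$ over $K$ is the algebra of $s\times s$ matrices over the
twisted form $D$ of $\End(V_1)$. By row reduction, every element of $\bG(K)$ is
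$\sR$-equivalent to some $\diag(x,1,\dots,1)$ with $x\in\SL_1(D)$. By Theorem
\ref{thm:coroot} for $\SL(V_1)$, we may take $x\in\mu_N$. Choose $\xi\in k$ with
$\xi^s=x$. Then $\xi\in Z^A$, and $\xi^{-1}\diag(x,1,\dots,1)$ lies in the split torus
$\{\diag(x_1,\dots,x_s):\prod x_i=1\}$. It is therefore $\sR$-trivial, as required.

Suppose next that $G=\Spin(V)$, where $\dim V$ is even and $A$ acts through
$\mathrm O(V)/\{\pm1\}$. Then $\beta$ takes values in $\{\pm1\}$ and factors through
$A/A^2$. Assume that $\beta$ is trivial on $\ker\chi$ for some $\chi$. The image of
$\ker\chi$ in $A/A^2$ has index at most $2$, so $\beta$ has rank at most $2$. Then $V$
has a summand of dimension at most $2$, the twisted form of $\End(V)$ has index at
most $2$, and (K1) applies.

So we may assume that $\beta$ is nontrivial on every $\ker\chi$. Let $G'=\SO(V)$, let
$S'$ be the image of $S$, and use primes for the other objects attached to $G'$. Fix
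$\chi$ and put $B=\ker\chi$. The groups $(M^B)^0$ and $(M'^B)^0$ are tori, since they
are extensions of $T_\chi$ by $S$ and of $T'_\chi$ by $S'$. Let $\lm$ be a cocharacter
of $(M'^B)^0$. Each weight space of $\lm$ in $V$ is stable under two anticommuting
invertible operators, so it has even dimension. Hence the sum of the positive weights
of $\lm$, counted with multiplicity, is even, and $\lm$ lifts to $\Spin(V)$. The lift is
unique, so it lies in $(M^B)^0$. Thus the isogeny $(M^B)^0\to(M'^B)^0$ is an
isomorphism. It follows that $T_\chi\to T'_\chi$ and $C_\chi\to C'_\chi$ are
isomorphisms.

Now $\bG'_K$ is a rational variety, by the Cayley transform. So $W(G',A)=1$ by Theorem
\ref{thm:coroot}. Hence every element of $H^A$ is a product of elements of coroot
groups and an element of the kernel of $H\to H'$. That kernel is the image of
$\ker(G\to G')\subseteq Z^A$.
\end{proof}

\begin{remark}
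The factor $Z^A$ cannot be omitted, since the Whitehead group of $\SL_s(D)$ is the
group $\mu_N/\mu_e$ of Example \ref{ex:SK1}. Example \ref{ex:code} shows that for
anisotropic groups $W(G,A)$ can be much larger than the centre.
\end{remark}

\section{Automorphisms of Lie tori}
\label{sec:aut}

\emph{For the rest of the paper, $\cL$ is an fgc centreless Lie torus of nullity
$n\ge2$}, and $r$ is the rank of its finite root system.

\subsection{Elementary and tame automorphisms}

By the realization theorem \cite[Thm.~3.3.1]{ABFP}, we may assume that $\cL$ is the
algebra of equivariant morphisms $\bbT\to\fs$. Here $\fs$ is a finite dimensional
simple Lie algebra, $A$ acts faithfully on $\fs$, and $\fg=\fs^A$ is simple. The
centroid of $\cL$ is $R$. The root grading $\cL=\bigoplus_\alpha\cL_\alpha$ is the
weight decomposition for a Cartan subalgebra $\fh$ of $\fg$.

Let $G$ be the simply connected group with Lie algebra $\fs$, and choose $S$ with
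$\Lie(S)=\fh$. Then $\cL=\Lie(\bG)$ and $r=\dim S$.

\begin{definition}
Let $E(\cL)$ be the group generated by the automorphisms $\exp(\ad x)$ with
$x\in\cL_\alpha$ and $\alpha\ne0$. Let $N(\fh)$ be the stabilizer of $\fh$ in
$\Aut_k(\cL)$. It permutes the spaces $\cL_\alpha$, so it normalizes $E(\cL)$. We call
the elements of the group $E(\cL)N(\fh)$ \emph{tame}.
\end{definition}

The elements of $N(\fh)$ are exactly the isotopies of $\cL$ onto itself \cite{Al}.
Also, $\bU^\pm(R)=\exp(\bigoplus_{\pm\alpha>0}\cL_\alpha)$, and induction on height
shows that this group is generated by the sets $\exp(\cL_\alpha)$. Hence
\begin{equation}
\label{eq:E}
E(\cL)=\Ad E(R).
\end{equation}

\subsection{The case $r=1$}

\emph{Suppose in this subsection that $r=1$.} Then $\fg\simeq\mathfrak{sl}_2$, so there
is a homomorphism $\iota:\SL_2\to G^A$ that maps the diagonal torus onto $S$. Let
$P=MU^+$ and $P^-=MU^-$, with signs chosen so that $P$ contains the image of the upper
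triangular matrices. Both groups are $A$-stable, and they are conjugate under
$\iota(\SL_2)$.

Let $X=G/P$ be the variety of conjugates of $P$. The map $\iota$ induces a closed
immersion $j:\bbP^1\to X$ with $j(1:0)=P$. The pairs of opposite parabolic subgroups
form an open subset $\Omega\subseteq X\times X$. It is isomorphic to $G/M$, so it is
affine.

\begin{definition}
The \emph{opposition graph} has vertex set $\bX(R)$. Two vertices $p$ and $q$ are
adjacent if $(p,q)$ maps all of $\bbT$ into $\Omega$.
\end{definition}

The group $\bG(R)$ acts on this graph, and its centre acts trivially. The constant
vertices $P$ and $P^-$ are adjacent. They are fixed by $\bU^+(R)$ and $\bU^-(R)$
respectively. So \emph{$E(R)$ preserves the connected component of $P$}. We will
distinguish components by reducing modulo a valuation.

\begin{construction}
Since $H$ has no proper $A$-stable parabolic subgroup, neither does $M$. Choose a
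finitely generated subring $k_0\subseteq k$ with the following properties.
\begin{itemize}
\item[(i)] $k_0$ contains $1/m_i$ and $\mu_{m_i}$ for all $i$.
\item[(ii)] $G$ extends to a split semisimple group scheme over $k_0$, and the action
of $A$, the map $\iota$ and the subgroups $S$, $M$, $P$, $P^-$ extend with it.
\item[(iii)] Over $k_0$, the map $j$ is a closed immersion, $\Omega$ is affine, and the
scheme of proper parabolic subgroups of $M$ has empty fixed point scheme under $A$.
\end{itemize}
Each of these holds once $k_0$ is large enough. The ring $k_0$ is not a field, so it
lies in a valuation ring $O\ne k$ of $k$. Let $\kappa$ be the residue field of $O$,
which is algebraically closed. Fix a nonzero element $\pi$ of the maximal ideal.

Let $\cO\subseteq k(z_1,\dots,z_n)$ be the ring of the Gauss extension of the valuation.
It is $A$-stable, its residue field is $\kappa(z_1,\dots,z_n)$, and
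\begin{equation}
\label{eq:gauss}
\cO\cap k[z_1^{\pm1},\dots,z_n^{\pm1}]=O[z_1^{\pm1},\dots,z_n^{\pm1}].
\end{equation}
As $X$ is projective, each $p\in\bX(R)$ defines a point of $X(\cO)$. Its
\emph{reduction} is an equivariant rational map
$\bar p:\bbT_\kappa\dashrightarrow X_\kappa$. We say that $p$ is \emph{good} if $\bar p$ is
defined on all of $\bbT_\kappa$.
\end{construction}

\begin{lemma}
\label{lem:adjacent}
If $p$ and $q$ are adjacent, then either $\bar p=\bar q$, or both $p$ and $q$ are good.
\end{lemma}

\begin{proof}
Consider the twisted forms of $G_\kappa$, $P_\kappa$ and $M_\kappa$ over
$\kappa(t_1,\dots,t_n)$. By (iii) and Lemma \ref{lem:scale}, the twisted form of
$M_\kappa$ has no proper parabolic subgroup. The split part of its centre has
cocharacter lattice $X_*(Z(M)^0)^A$, which has rank $1$. So the twisted form of
$G_\kappa$ has relative rank $1$, and $\bar p$ and $\bar q$ are minimal parabolic
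subgroups of it. By the Bruhat decomposition \cite{BT}, they are equal or opposite.

Suppose that they are opposite. Since $\cO$ is local and $\Omega$ is open,
$(p,q)\in\Omega(\cO)$. By adjacency, $(p,q)$ is also a point of $\Omega$ over
$k[z_1^{\pm1},\dots,z_n^{\pm1}]$. As $\Omega$ is affine, \eqref{eq:gauss} shows that it
is a point over $O[z_1^{\pm1},\dots,z_n^{\pm1}]$. Hence $p$ and $q$ are good.
\end{proof}

\begin{proposition}
\label{prop:wild}
For $d\ge1$, put $x=t_1-1$, $y=(t_2-1)^d$ and
\[
g_d=\iota\begin{pmatrix}1+xy/\pi&-x^2/\pi\\ y^2/\pi&1-xy/\pi\end{pmatrix}\in\bG(R).
\]
Then the automorphisms $\Ad g_d$ are not tame, and they lie in distinct left cosets
of $E(\cL)$.
\end{proposition}

\begin{proof}
The vertex $p_d=g_dP$ equals $j(\pi+xy:y^2)$. So
\[\bar p_d=j(xy:y^2)=j\big(t_1-1:(t_2-1)^d\big).\]
This map is not defined at the point $(1,\dots,1)$ of $\bbT_\kappa$, so $p_d$ is not
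good. By Lemma \ref{lem:adjacent}, every vertex in the component of $p_d$ has reduction
$\bar p_d$. These reductions are distinct, and $P$ is good. So $P,p_1,p_2,\dots$ lie in
distinct components. Since $g_dE(R)P$ lies in the component of $p_d$, the statement
about cosets follows from \eqref{eq:E}.

Suppose that $\Ad g_d$ is tame. Then $\Ad(e^{-1}g_d)$ preserves the line $\fh$ for some
$e\in E(R)$. It acts on $\fh$ by $\pm1$, since it permutes the roots. So $e^{-1}g_d$
takes $P$ to $P$ or to $P^-$. Hence $p_d$ is $eP$ or $eP^-$, and both lie in the
component of $P$. This is a contradiction.
\end{proof}

\subsection{The automorphism theorem}

\begin{theorem}[Automorphism theorem]
\label{thm:aut}
Let $k$ be an algebraically closed field of characteristic $0$, and let $\cL$ be an fgc
centreless Lie torus of nullity $n\ge2$, with centroid $R$ and simply connected group
$\bG$. Then the following statements are equivalent:
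\begin{itemize}
\item[(a)] The type of $\cL$ is neither $\mathrm A_1$ nor $\mathrm{BC}_1$.
\item[(b)] $E(\cL)=\Ad\bG(R)$.
\item[(c)] $E(\cL)$ has finite index in $\Aut_R(\cL)$.
\item[(d)] Every $k$-algebra automorphism of $\cL$ is tame.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (a) says that $r\ge2$.

``(a)$\Rightarrow$(b)'' This follows from Theorem \ref{thm:centre} and \eqref{eq:E},
since $Z^A$ acts trivially on $\cL$.

``(b)$\Rightarrow$(c)'' Let $\bG_{\mathrm{ad}}$ be the adjoint group. The quotient
$\Aut_R(\cL)/\bG_{\mathrm{ad}}(R)$ embeds in the automorphism group of the Dynkin
diagram of $\fs$. The quotient $\bG_{\mathrm{ad}}(R)/\Ad\bG(R)$ embeds in
$H^1(R,\mathbf Z)$, where $\mathbf Z$ is the twisted form of $Z$. This group is finite,
because $\mathbf Z$ is finite \'etale and the fundamental group of $\Spec R$ is
$\widehat{\bbZ}^n$.

``(b)$\Rightarrow$(d)'' Let $\ph\in\Aut_k(\cL)$. The conjugacy theorem of \cite{CGP}
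states that $\bG(R)$ acts transitively on the maximal abelian $k$-diagonalizable
subalgebras of $\cL$ whose centralizers in $\bG$ contain a maximal $R$-torus. The
subalgebra $\fh$ is of this kind \cite{Al,CGP}, and so is $\ph(\fh)$ by transport of
structure. Hence $\ph(\fh)=\Ad(g)\fh$ for some $g\in\bG(R)$. Then
$\Ad(g)^{-1}\ph\in N(\fh)$, and $\Ad(g)\in E(\cL)$ by (b).

``(c)$\Rightarrow$(a)'' and ``(d)$\Rightarrow$(a)'' If $r=1$, then both (c) and (d) fail
by Proposition \ref{prop:wild}.
\end{proof}

\end{document}
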